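# A short proof of the redicolouring bounds for digraphs of bounded cycle-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be an $n$-vertex digraph of cycle-degeneracy $d$. Nisse, Picasarri-Arrieta and Sau proved that the $k$-dicolouring graph of $D$ has diameter $O_d(n^{d+1})$ if $k\ge d+2$, diameter $O(n^2)$ if $k\ge\frac32(d+1)$, and diameter at most $(d+1)n$ if $k\ge 2(d+1)$. We derive all three bounds, with explicit constants, from one induction of about a page. The proof writes down a chain of greedy colourings leading from any dicolouring to a canonical one. It uses no list colourings, no auxiliary graph and no earlier recolouring result.

## 1. Introduction

Digraphs are finite and loopless. A *cycle* is a directed cycle, possibly of length two. A *dicolouring* is a vertex colouring with no monochromatic cycle. A *recolouring sequence* is a sequence of dicolourings, each obtained from the previous one by recolouring one vertex. The graph $\mathcal D_k(D)$ has as vertices the dicolourings of $D$ with colours in $\{1,\dots,k\}$, two being adjacent if they differ at exactly one vertex.

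The *cycle-degree* of a vertex $v$ is the least size of a set of vertices other than $v$ that meets every cycle through $v$. The *cycle-degeneracy* of $D$ is the least $d$ such that every nonempty subdigraph has a vertex of cycle-degree at most $d$ in that subdigraph. The main theorem of Nisse, Picasarri-Arrieta and Sau is the following.

**Theorem A** ([5, Theorems 11 and 12]). *Let $D$ be an $n$-vertex digraph of cycle-degeneracy $d$, and let $k\ge d+2$. Then $\mathcal D_k(D)$ is connected, and its diameter is*

- (a) $O_d(n^{d+1})$;
- (b) $O(n^2)$, *with an absolute constant, if* $k\ge\frac32(d+1)$;
- (c) *at most* $(d+1)n$ *if* $k\ge2(d+1)$.

### Previous proofs

Replacing each edge of a graph by two opposite arcs turns proper colourings into dicolourings and degeneracy into cycle-degeneracy. So Theorem A contains the corresponding bounds for graphs. For graphs, (c) is due to Bousquet and Perarnau [3]. Parts (a) and (b) are due to Bousquet and Heinrich [2], who work with list colourings. Feghali [4] gave another proof of (a). Zheng and Lu [6] recently combined the methods of [2] and [4] to treat graphs partitioned into few layers. For digraphs, Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald [1] proved connectivity, (b) and (c) with the min-degeneracy in place of $d$. That parameter is at least $d$ and can be much larger.

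The only proof of Theorem A that I know of is the one in [5]. It treats the three bounds separately.

- Part (a) follows [4]. One induction eliminates a colour, by repeatedly clearing a second colour and then clearing the first one again. Another induction joins two given colourings.
- Part (b) follows [1]. It builds an auxiliary undirected graph and a family of list assignments. It then invokes the quadratic theorem of [2] and a list-recolouring lemma extracted from its proof.
- Part (c) follows the short look-ahead argument of [3].

### What is new

We give a single, self-contained proof, which yields one formula for all $k\ge d+2$.

**Theorem 1.** *Let $D$ be an $n$-vertex digraph of cycle-degeneracy $d$, and let $k=d+1+s$ with $s\ge1$. Any two vertices of $\mathcal D_k(D)$ are joined by a recolouring sequence in $\mathcal D_k(D)$ that recolours each vertex of $D$ at most*
$$
M=\min(s,d+1)\,\bigl(2\lceil n/s\rceil+2\bigr)^{\lfloor d/s\rfloor}
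$$
*times. In particular, $\operatorname{diam}\mathcal D_k(D)\le Mn$.*

*Theorem 1 implies Theorem A.* We always have $M\le(d+1)(2n+2)^d$, which gives (a). In (b) we have $2s\ge d+1$, so $\lfloor d/s\rfloor\le1$. Since $d+1\le n$, this gives
$$M\le\min(s,n)\,(2n/s+4)\le 6n,$$
and the diameter is at most $6n^2$. In (c) we have $s\ge d+1$, so $M=d+1$. $\square$

Theorem 1 also covers the intermediate range. If $0<\varepsilon<1$ and $k\ge(1+\varepsilon)(d+1)$, then $\lfloor d/s\rfloor\le\lceil1/\varepsilon\rceil-1$, so the diameter is at most $6n^2(2n+2)^{\lceil1/\varepsilon\rceil-2}$. A bound of this order is proved for graphs in [2], but is not extended to digraphs in [5]. Section 3 shows that the same proof gives the theorem of [5] on maximum average cycle-degree. The independent results of [5] on the digrundy number, $\mathscr D$-width and underlying graphs are not considered here.

### The idea

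Take $k=d+2\ge3$, a degeneracy order $v_1,\dots,v_n$ and a dicolouring $\alpha$. Choose colours $c_1,\dots,c_{n+1}$ so that each $c_j$ with $j\le n$ differs from both $\alpha(v_j)$ and $c_{j+1}$. Let $\gamma_j$ be $\alpha$ with $v_j,\dots,v_1$ coloured afresh greedily, *preferring $c_j$ and never using $c_{j+1}$*. In $\gamma_{j-1}$ the colour $c_j$ is absent from $v_1,\dots,v_j$, so its class in $\gamma_j$ can be installed at once. Deleting this class lowers both $d$ and $k$ by one for the vertices that still have to move. Induction therefore takes us from $\gamma_{j-1}$ to $\gamma_j$.

Several ingredients are borrowed. Our base case is the look-ahead argument of [3]. Lowering the degeneracy by deleting greedily filled colour classes, and advancing $s$ vertices at a time, are ideas of [2]. The sets that we call guards appear in [5].

The new point is the choice of the chain. The earlier proofs fill or clear a colour set chosen to *contain* the present or intended colours of the next vertices. They therefore need a separate procedure for exchanging one such set for another. We choose all the sets in advance, so that each *avoids* the colours of the next vertices and is disjoint from the following set. One greedy colouring then fills one set and clears the next, and no exchange procedure is needed. The chain ends at a canonical colouring, so no further argument is needed to join two colourings.

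## 2. Proof of Theorem 1

A *guarded digraph* is a digraph with a linear order on its vertices and, for each vertex, a set of later vertices called its *guards*, such that

> **(G)** every cycle contains a guard of its earliest vertex.

A digraph of cycle-degeneracy $d$ can be guarded with at most $d$ guards per vertex. Indeed, repeatedly delete a vertex $v$ of cycle-degree at most $d$ in the current digraph, take a set witnessing this as the guards of $v$, and order the vertices by time of deletion.

If $D$ is guarded and $W\subseteq V(D)$, then $D-W$ is guarded by the inherited order and the guards outside $W$.

Fix $n,s\ge1$, and put
$$
q=\lceil n/s\rceil+1,\qquad M(d)=\min(s,d+1)\,(2q)^{\lfloor d/s\rfloor}.
$$
Theorem 1 is the case $U=V(D)$ of the following statement. Colours are positive integers.

**Proposition 2.** *Let $d\ge0$, and let $P$ be a set of $d+1+s$ colours. Let $D$ be a guarded digraph with at most $n$ vertices, and let $U$ be an initial segment of its order in which every vertex has at most $d$ guards. Let $\alpha,\beta:V(D)\to P$ be dicolourings that agree outside $U$. Then some recolouring sequence from $\alpha$ to $\beta$, with colours in $P$, recolours only vertices of $U$, each at most $M(d)$ times.*

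*Proof.* We use induction on $d$.

**Base case: $d<s$.** Here $|P|\ge2d+2$ and $M(d)=d+1$. We induct on $|U|$, the case $U=\emptyset$ being trivial. Let $v$ be the earliest vertex, and take a suitable sequence for $D-v$ and $U\setminus\{v\}$. By (G), every cycle through $v$ contains a guard of $v$. If $d=0$ there is no such cycle, and the sequence is valid in $D$ as it stands.

If $d\ge1$, the sequence recolours guards of $v$ at most $d(d+1)$ times in total. Cut it into $d$ consecutive, possibly empty, pieces, each with at most $d+1$ such steps. During one piece the guards of $v$ carry at most $d+(d+1)<|P|$ different colours. Just before the piece, give $v$ a colour that is not among these. Then no cycle through $v$ is monochromatic during the piece.

In either case, finish by giving $v$ the colour $\beta(v)$. Altogether $v$ is recoloured at most $d+1$ times.

**Inductive step: $d\ge s$.** Put $t=\min(s,\,d+1-s)$. Then $1\le t\le s$ and $2t\le d+1$. Also $d-t=\max(d-s,\,s-1)$, so $d-t+1\ge s$ and $\lfloor (d-t)/s\rfloor=\lfloor d/s\rfloor-1$. Hence
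$$M(d)=2q\,M(d-t).\tag{1}$$

*The chain.* For $0\le j\le q$, let $U_j$ consist of the first $js$ vertices of $U$, or all of $U$ if $js>|U|$. Thus $U_0=\emptyset$ and $U_{q-1}=U_q=U$. Set $T_{q+1}=\emptyset$. For $j=q,q-1,\dots,1$, let $T_j$ consist of the $t$ smallest colours of
$$
P\setminus\bigl(T_{j+1}\cup\alpha(U_j\setminus U_{j-1})\bigr).
$$
This is possible because the displayed set has at least $|P|-t-s=d+1-t\ge t$ elements.

Let $\gamma_0=\alpha$. For $1\le j\le q$, let $\gamma_j$ agree with $\alpha$ outside $U_j$, and define it on $U_j$, from the last vertex to the first, by the following rule.

> Among the colours of $P\setminus T_{j+1}$ that $\gamma_j$ does not use on the guards of the vertex, take the smallest one in $T_j$ if there is one, and the smallest one otherwise.

A colour is always available, since $|P|-t>d$. Moreover $\gamma_j$ is a dicolouring. Indeed, a cycle that misses $U_j$ is coloured as in $\alpha$. A cycle that meets $U_j$ has its earliest vertex in $U_j$, and by (G) it contains a guard of that vertex, which has a different colour.

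We have $U_q=U$ and $T_{q+1}=\emptyset$, and $T_q$ consists of the $t$ smallest colours of $P$. So $\gamma_q$ depends on $\alpha$ only through its values outside $U$. The chain built in the same way from $\beta$ therefore ends at the same colouring. Recolouring sequences can be reversed, so by (1) it suffices to pass from $\gamma_{j-1}$ to $\gamma_j$ while recolouring only vertices of $U_j$, each at most $M(d-t)$ times.

*One link of the chain.* The colourings $\gamma_{j-1}$ and $\gamma_j$ agree outside $U_j$. Furthermore, $\gamma_{j-1}$ uses no colour of $T_j$ on $U_j$. On $U_{j-1}$ this follows from the greedy rule, and on $U_j\setminus U_{j-1}$ from the choice of $T_j$.

Let $W=\{v\in V(D):\gamma_j(v)\in T_j\}$. Starting from $\gamma_{j-1}$, give the vertices of $W\cap U_j$ their $\gamma_j$-colours, one at a time. Throughout, the class of each colour in $T_j$ is contained in its class under $\gamma_j$, and the class of every other colour is contained in its class under $\gamma_{j-1}$. So all these colourings are dicolourings. Call the last one $\varphi$.

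The colourings $\varphi$ and $\gamma_j$ agree outside $U_j\setminus W$, which is an initial segment of $D-W$. On $D-W$ both use only the $(d-t)+1+s$ colours of $P\setminus T_j$. A vertex of $U_j\setminus W$ received no colour of $T_j$ in $\gamma_j$, although $T_j\subseteq P\setminus T_{j+1}$. By the greedy rule, $\gamma_j$ uses all $t$ colours of $T_j$ on its guards. It therefore has at most $d-t$ guards in $D-W$.

By induction, we can recolour $\varphi$ to $\gamma_j$ in $D-W$ with colours in $P\setminus T_j$, recolouring only vertices of $U_j\setminus W$, each at most $M(d-t)$ times. This sequence is also valid in $D$, because $W$ carries only colours of $T_j$. Each vertex of $W\cap U_j$ was recoloured once, and $1\le M(d-t)$. This completes the proof. $\square$

## 3. Bounded average cycle-degree

This section is not needed for Theorem A. Let $\operatorname{mad}_c(D)$ be the maximum, over all nonempty subdigraphs $H$ of $D$, of the average cycle-degree in $H$.

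**Theorem 3.** *Let $d\ge0$ and $s\ge1$ be integers, let $k=d+1+s$, and let $\varepsilon>0$. If $D$ has $n\ge2$ vertices and $\operatorname{mad}_c(D)\le d+1-\varepsilon$, then*
$$\operatorname{diam}\mathcal D_k(D)=O_{d,\varepsilon}\bigl(n(\log n)^{\lfloor d/s\rfloor}\bigr).$$

With exponent $d$ this is [5, Theorem 13], which extends Feghali's theorem for graphs [4]. The exponent $\lfloor d/s\rfloor$ was obtained for graphs in [6].

*Proof.* We first split $D$ into layers, as in [4, 5]. Let $H$ be an induced subdigraph with $m\ge1$ vertices, and let $L$ be its set of vertices of cycle-degree at most $d$. Then $(d+1)(m-|L|)\le(d+1-\varepsilon)m$, so $|L|\ge\varepsilon m/(d+1)$.

For each $v\in L$, choose a set $X(v)\subseteq V(H)\setminus\{v\}$ of size at most $d$ that meets all cycles of $H$ through $v$. The graph on $L$ joining each $v$ to $X(v)\cap L$ has average degree at most $2d$. By Turán's bound it has an independent set $I$ with $|I|\ge|L|/(2d+1)$. Make $I$ the next layer, let $X(v)$ be the set of guards of each $v\in I$, and continue with $H-I$.

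Starting from $H=D$, this gives $h=O_{d,\varepsilon}(\log n)$ layers. Each vertex has at most $d$ guards, all in later layers. Property (G) holds for every order that lists the layers one after another.

We claim that Proposition 2 holds with $q=hk+1$ for digraphs layered and ordered in this way, with at most $h$ layers and at most $k$ colours. This class of digraphs is closed under deleting vertices, and the base case does not involve $q$. The inductive step needs only initial segments
$$\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_{q-1}=U_q=U$$
such that $\alpha$ uses at most $s$ colours on each $U_j\setminus U_{j-1}$.

To obtain them, sort the vertices of $U$ within each layer by their $\alpha$-colour. Then $U$ is still an initial segment, and it splits into at most $hk$ monochromatic intervals. The sorting does not affect $\gamma_q$, because the colour that $\gamma_q$ gives a vertex of $U$ is determined by the colours of its guards, which lie in later layers. So the chains from $\alpha$ and $\beta$ still end at the same colouring, and the rest of the proof is unchanged.

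Hence
$$\operatorname{diam}\mathcal D_k(D)\le(d+1)\,n\,(2hk+2)^{\lfloor d/s\rfloor}.$$
If $s>d$ the exponent is zero. Otherwise $k\le2d+1$, so $hk=O_{d,\varepsilon}(\log n)$. $\square$

## References

[1] N. Bousquet, F. Havet, N. Nisse, L. Picasarri-Arrieta and A. Reinald, Digraph redicolouring, *European J. Combin.* 116 (2024), 103876. arXiv:2301.03417.

[2] N. Bousquet and M. Heinrich, A polynomial version of Cereceda's conjecture, *J. Combin. Theory Ser. B* 155 (2022). arXiv:1903.05619.

[3] N. Bousquet and G. Perarnau, Fast recoloring of sparse graphs, *European J. Combin.* 52 (2016). arXiv:1411.6997.

[4] C. Feghali, Reconfiguring colorings of graphs with bounded maximum average degree, *J. Combin. Theory Ser. B* 147 (2021). arXiv:1904.12698.

[5] N. Nisse, L. Picasarri-Arrieta and I. Sau, Redicolouring digraphs: directed treewidth and cycle-degeneracy, *Discrete Appl. Math.* (2024). Theorem numbers refer to the arXiv version of July 2023.

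[6] R. Zheng and J. Lu, The diameter of recoloring graphs under a maximum average degree bound, arXiv:2609.32688 (2026).
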